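\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\title[Isometric deformations of $5/2$-cuspidal edges]
{A short proof of the isometric deformation theorem
for $5/2$-cuspidal edges}
\author{Claude}
\date{Autonomous unpublished manuscript}
\theoremstyle{plain}
 \newtheorem{theorem}{Theorem}[section]
 \newtheorem{proposition}[theorem]{Proposition}
 \newtheorem{fact}[theorem]{Fact}
 \newtheorem{lemma}[theorem]{Lemma}
 \newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
 \newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\boldsymbol{R}}
\newcommand{\n}{\boldsymbol{n}}
\newcommand{\bb}{\boldsymbol{b}}
\newcommand{\inner}[2]{\left\langle{#1},{#2}\right\rangle}

\begin{document}
\begin{abstract}
We give short, self-contained proofs of two theorems of Honda and Saji:
the secondary product curvature of a $5/2$-cuspidal edge is intrinsic,
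and an analytic $5/2$-cuspidal edge with non-zero limiting normal
curvature can be bent isometrically onto any sufficiently curved analytic
space curve. We first bring the metric to the form $E\,du^2+v^2dv^2$.
The secondary product curvature is then $-180$ times the coefficient of
$v^5$ in $E$, and the deformation is governed by one explicit evolution
equation. The deformation theorem is obtained in this way for
$m/2$-cuspidal edges for every odd $m\ge3$.
\end{abstract}
\maketitle

\section{Introduction}
All maps and metrics below are germs at the origin. They are of class
$C^\infty$ unless we call them (real) analytic. Let $m\ge3$ be odd.
We call $f:(\R^2,0)\to(\R^3,0)$ an \emph{$m/2$-cuspidal edge} if
\begin{equation}\label{eq:model}
  f=\Phi(x,y^2,y^m)
\end{equation}
for some coordinate system $(x,y)$ on $(\R^2,0)$ and some
diffeomorphism-germ $\Phi$ of $(\R^3,0)$. For $m=3$ this is the ordinary
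cuspidal edge, whose \emph{singular curvature} $\kappa_s$ and
\emph{limiting normal curvature} $\kappa_\nu$ go back to \cite{SUY}.
Our main concern is the case $m=5$.

Honda and Saji \cite{HS} attached to a $5/2$-cuspidal edge its
\emph{secondary cuspidal curvature} $r_c$, and proved that
$r_\Pi=\kappa_\nu r_c$ is intrinsic. From this they deduced their
deformation theorem: if the edge is analytic and $\kappa_\nu\ne0$, then
any analytic space curve of curvature greater than $|\kappa_s|$ is the
singular image of an isometric $5/2$-cuspidal edge, in at most two ways.
Their proof combines the recognition criterion of \cite{HKS}, a normal
form of the map up to degree five, a computation of the Gaussian
curvature, and \cite[Theorem B]{HNUY}. The last of these refines
Kossowski's realization theorem \cite{Kossowski} by means of coherent
tangent bundles. A second proof was given in \cite{HNSUY}. It uses the
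Cauchy--Kovalevskaya system of Naokawa, Umehara and Yamada \cite{NUY}
for existence, and a modification of Fukui's representation formula
\cite{Fukui} to identify the singularity.

Here we replace the adapted coordinates of these papers by coordinates
in which
\[
  ds^2=E\,du^2+v^2dv^2 .
\]
They are found by solving the eikonal equation across the singular
curve, and they shorten both halves of the proof. First, the lowest
term of the map that is odd in $v$ is forced to be normal to the
surface, and the lowest odd term of $E$ records its size. This gives
the intrinsicity of $r_\Pi$ and of the singularity type at once, with
no normal form of the map and no curvature computation. Second, the
$v$-derivative of $f_v/v$ is forced to be normal too, so only one scalar
has to be determined. The resulting system is explicit, and four
one-line differentiations show that its solution is isometric. Apart
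from definitions, we use only the classical local existence theorems
for first order equations (Fact~\ref{fact:ck}) and Whitney's theorem on
even functions.

Several ingredients are borrowed. Geodesic coordinates are a standard
tool in the Janet--Cartan theorem for regular metrics
(see \cite{HanHong,Spivak}). The substitution $f_v=v\psi$, the two
choices of initial data and the reflection argument in
Section~\ref{sec:deform} are due to \cite{NUY}, and our system is what
theirs becomes in the present coordinates. Hattori, Honda and Morimoto
\cite{HHM} obtained the above form of the metric for helicoidal edges,
where $E$ does not depend on $u$, using the half-arclength parameter of
\cite{SU}. Hattori, Honda and Iino \cite{HHI} compare Taylor
coefficients of a map and of its metric in orthogonal coordinates for
edges of multiplicity three. Splitting a map into even and odd parts is
the usual way to prove recognition criteria (cf.\ \cite{HKS,HS}).

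In Section~\ref{sec:coord} we construct the coordinates and recall the
invariants. Section~\ref{sec:intrinsic} proves the intrinsicity
(Theorem~\ref{thm:intrinsic}), and Section~\ref{sec:deform} the
deformation theorem (Theorem~\ref{thm:deform}).
Section~\ref{sec:realize} derives its counterpart for abstract metrics.
The appendix checks that $r_c$ is well defined, so that no result of
\cite{HS} is needed.

\section{Geodesic coordinates and invariants}\label{sec:coord}

\subsection{Kossowski metrics}
Let $ds^2=\sum g_{ij}dx^idx^j$ be a positive semi-definite metric on
$(\R^2,0)$ which degenerates at $0$. A non-zero vector of length zero
is called a \emph{null vector}. Set
$\Gamma_{ij,k}=(\partial_ig_{jk}+\partial_jg_{ik}-\partial_kg_{ij})/2$.

\begin{definition}[cf.\ \cite{Kossowski,HHNSUY}]\label{def:K}
We call $ds^2$ a \emph{Kossowski metric of type {\rm I}} if
\begin{enumerate}
\item $\det(g_{ij})=\lambda^2$ for a function $\lambda$ with
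      $d\lambda\ne0$,
\item the \emph{singular curve} $\{\lambda=0\}$ has no null tangent
      vector, and
\item $\sum_k\Gamma_{ij,k}\eta^k=0$ for all $i,j$ and every null
      vector $\eta$.
\end{enumerate}
\end{definition}

Condition (3) is independent of the coordinates. Indeed,
$\Gamma_{ij,k}$ transforms as a tensor up to a term of the form
$ds^2(\,\cdot\,,\partial_k)$, and this term vanishes when contracted
with $\eta$. If $ds^2$ is analytic, so are the singular curve and
$\lambda$: the curve is the regular zero set of a first partial
derivative of $\lambda^2$, and when it is written as $\{y=0\}$, the
function $\lambda^2/y^2$ is analytic and positive.

The first fundamental form of an $m/2$-cuspidal edge is such a metric.
In fact, \eqref{eq:model} gives $f_y=yV$ with $f_x\times V\ne0$, so (1)
and (2) hold with $\lambda=y|f_x\times V|$, and (3) follows from
$\Gamma_{ij,k}=\inner{\partial_i\partial_jf}{\partial_kf}$.

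\subsection{Geodesic coordinates}
We recall two classical existence theorems
(see \cite[Chapter 10]{Spivak} and \cite[Section 3.2]{Evans}).

\begin{fact}\label{fact:ck}
Consider the initial value problem
\[
  X_v=\Psi(u,v,X,X_u),\qquad X(u,0)=X_0(u)
\]
for an $\R^N$-valued function $X$, where $\Psi$ is defined near
$(0,0,X_0(0),X_0'(0))$. If $\Psi$ and $X_0$ are analytic, it has exactly
one analytic solution germ, which is analytic in any parameters on
which the data depend analytically {\rm(}Cauchy--Kovalevskaya{\rm)}.
If $N=1$ and the data are $C^\infty$, it has a $C^\infty$ solution germ
{\rm(}method of characteristics{\rm)}.
\end{fact}

\begin{lemma}\label{lem:coord}
Let $ds^2$ be a Kossowski metric of type {\rm I}, and let $\gamma(t)$
parametrize its singular curve by arclength, with $\gamma(0)=0$. Then
there are coordinates $(u,v)$ such that $\gamma(t)=(t,0)$ and
\begin{equation}\label{eq:metric}
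  ds^2=E\,du^2+v^2dv^2,\qquad E(u,0)=1,\qquad E_v(u,0)=0.
\end{equation}
They can be taken analytic if $ds^2$ is analytic.
\end{lemma}

\begin{proof}
Start with coordinates $(x,y)$ in which $\gamma(t)=(t,0)$, and write
$ds^2=a\,dx^2+2b\,dx\,dy+c\,dy^2$. Then $a(x,0)=1$ and
$ac-b^2=\lambda^2$, where $\lambda(x,0)=0$ and we may assume
$\lambda_y>0$. By Fact~\ref{fact:ck} we can solve
\begin{equation}\label{eq:eikonal}
  a\,w_y=b\,w_x+\lambda\sqrt{a-w_x^2},\qquad w(x,0)=0 .
\end{equation}
The quadratic form $ds^2-dw^2$ is degenerate, because
\[
  a\det(ds^2-dw^2)=\lambda^2(a-w_x^2)-(aw_y-bw_x)^2=0 .
\]
Since $a-w_x^2>0$, it equals $(a-w_x^2)(dx+q\,dy)^2$ for some function
$q$. Solving $u_y=qu_x$ with $u(x,0)=x$, we get
$ds^2=E\,du^2+dw^2$, where $E=(a-w_x^2)/u_x^2$ equals $1$ on $y=0$.

On $y=0$, equation \eqref{eq:eikonal} and its $y$-derivative give
$w_y=0$ and $w_{yy}=\lambda_y>0$. Hence $v=y\sqrt{2w/y^2}$ is as regular
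as $w$, and $dw=v\,dv$. The pair $(u,v)$ is a coordinate system, since
$u_x=1$, $v_x=0$ and $v_y>0$ on $y=0$. Finally, $\partial_v$ is null on
the $u$-axis, so $E_v=-2\Gamma_{11,2}=0$ there by
Definition~\ref{def:K}\,(3).
\end{proof}

We call such $(u,v)$ \emph{geodesic coordinates}, and use them from
now on.

\subsection{Invariants}
Let $f:(\R^2,0)\to(\R^3,0)$ be any map with first fundamental form
\eqref{eq:metric}. Since $f_v(u,0)=0$, we can write $f_v=v\psi$, and then
\begin{equation}\label{eq:isom}
  |\psi|^2=1,\qquad \inner{f_u}{\psi}=0,\qquad |f_u|^2=E .
\end{equation}
Thus $\nu=f_u\times\psi/\sqrt E$ is a unit normal vector field. We
denote the Taylor series in $v$ by
\[
  f\sim\sum_{j\ge0}f_j(u)v^j,\qquad E\sim\sum_{j\ge0}E_j(u)v^j,
\]
and put $\sigma=f_0$. Along the $u$-axis we have $f_1=0$ and
$2f_2=\psi$, and $\{\sigma',\psi,\nu\}$ is a positive orthonormal frame.
The singular curvature and the limiting normal curvature \cite{SUY} are
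the coefficients in
\[
  \sigma''=\kappa_s\psi+\kappa_\nu\nu .
\]
Since $E_2=2\inner{\sigma'}{f_2'}=-2\inner{\sigma''}{f_2}$, we have
$\kappa_s=-E_2$. This is the limit of the geodesic curvature
$-E_v/(2vE)$ of the $u$-curves, and it is also the singular curvature of
an abstract metric \eqref{eq:metric}.

Suppose now that $f$ is a $5/2$-cuspidal edge. Take vector fields
$\xi,\eta$ which are positive multiples of $\partial_u,\partial_v$ on
the $u$-axis, such that at the singular point considered
\begin{equation}\label{eq:eta}
  \inner{\xi f}{\eta^2f}=\inner{\xi f}{\eta^3f}=0,\qquad
  \eta^3f=l\,\eta^2f\quad(l\in\R).
\end{equation}
We shall see that $\xi=\partial_u$, $\eta=\partial_v$ is such a pair.
The \emph{secondary cuspidal curvature} and the \emph{secondary product
curvature} are defined in \cite{HS} by
\begin{equation}\label{eq:rc}
  r_c=\frac{|\xi f|^{5/2}\det(\xi f,\ \eta^2f,\ 3\eta^5f-10\,l\,\eta^4f)}
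           {|\xi f\times\eta^2f|^{7/2}},\qquad
  r_\Pi=\kappa_\nu r_c .
\end{equation}
They do not depend on $\xi,\eta$ (Appendix~\ref{sec:app}). Reversing $u$
leaves $r_\Pi$ unchanged, while reversing $v$ changes its sign. So
$r_\Pi$ is always understood relative to a chosen side $\{v>0\}$ of the
singular curve.

\section{Intrinsicity of the secondary product curvature}
\label{sec:intrinsic}
In the next two lemmas, $f$ is any map with first fundamental form
\eqref{eq:metric}.

\begin{lemma}\label{lem:odd}
Let $k\ge3$ be odd, and suppose that $f_j\equiv0$ for all odd $j<k$.
Then $E_j\equiv0$ for all odd $j<k$, and there is a function $c_k(u)$
such that, along the $u$-axis,
\[
  f_k=c_k\nu,\qquad E_k=-2\kappa_\nu c_k .
\]
\end{lemma}

\begin{proof}
The odd parts in $v$ of $\psi$ and $f_u$ begin with $kf_kv^{k-2}$ and
$f_k'v^k$, respectively. The coefficients of $v^{k-2}$ in the first two
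equations of \eqref{eq:isom} therefore give
$\inner{f_2}{f_k}=\inner{\sigma'}{f_k}=0$, that is, $f_k=c_k\nu$. By the
third equation, $E$ has no odd term of degree less than $k$, and
$E_k=2\inner{\sigma'}{f_k'}=-2\inner{\sigma''}{f_k}=-2\kappa_\nu c_k$.
\end{proof}

\begin{lemma}\label{lem:type}
The map $f$ is an $m/2$-cuspidal edge if and only if $f_j\equiv0$ for
all odd $j<m$ and $f_m(0)\ne0$.
\end{lemma}

\begin{proof}
Assume the condition on the $f_j$. Then the odd part of $f$ is $v^m$
times an even map. A smooth germ which is even in $v$ is a smooth
function of $(u,v^2)$ by Whitney's theorem \cite{Whitney}, so
\[
  f=A(u,v^2)+v^mB(u,v^2)=\Phi(u,v^2,v^m),\qquad
  \Phi(X,Y,Z):=A(X,Y)+ZB(X,Y).
\]
The columns of $d\Phi_0$ are the values at $0$ of $\sigma'$, $\psi/2$
and $f_m=c_m\nu$. Hence $\Phi$ is a diffeomorphism-germ.

Conversely, assume \eqref{eq:model}, and let $\varphi$ be the third
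component of $\Phi^{-1}$. Both $y$ and $v$ are defining functions of the
singular curve, so $\varphi\circ f=y^m$ is $v^m$ times a non-vanishing
function. The coefficients of $v^0$ and $v^2$ show that $d\varphi$
annihilates $\sigma'$ and $f_2$ along $\sigma$. Hence
$d\varphi(\nu)\ne0$ there. If $k\ge3$ is odd and $f_j\equiv0$ for all
odd $j<k$, the coefficient of $v^k$ in $\varphi\circ f$ is
$d\varphi(f_k)=c_k\,d\varphi(\nu)$. Taking $k=3,5,\dots,m$ in turn, we
find $c_k\equiv0$ for $k<m$ and $c_m(0)\ne0$.
\end{proof}

\begin{theorem}[{\cite[Theorem 4.4]{HS}}]\label{thm:intrinsic}
Along the singular curve of a $5/2$-cuspidal edge,
\[
  r_\Pi=-180\,E_5 .
\]
In particular, $r_\Pi$ is determined by the first fundamental form.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:type}, $f_3\equiv0$. So $\xi=\partial_u$ and
$\eta=\partial_v$ satisfy \eqref{eq:eta} with $l=0$, and
$r_c=\det(\sigma',\psi,3\cdot5!\,f_5)=360\,c_5$. Now apply
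Lemma~\ref{lem:odd} with $k=5$. The last assertion holds because
geodesic coordinates are constructed from the metric alone.
\end{proof}

\begin{corollary}\label{cor:criterion}
A map with first fundamental form \eqref{eq:metric} and
$\kappa_\nu(0)\ne0$ is an $m/2$-cuspidal edge if and only if
\begin{equation}\label{eq:criterion}
  E_j\equiv0\ \text{ for all odd } j<m,\qquad E_m(0)\ne0 .
\end{equation}
\end{corollary}

\begin{proof}
Since $\kappa_\nu\ne0$, Lemma~\ref{lem:odd} with $k=3,5,\dots,m$ shows
that \eqref{eq:criterion} is equivalent to the condition in
Lemma~\ref{lem:type}.
\end{proof}

\section{Isometric deformations of $5/2$-cuspidal edges}
\label{sec:deform}

\subsection{Prescribing the singular image}
We call two maps $g,\tilde g$ \emph{congruent} if $\tilde g=T\circ g$
for an isometry $T$ of $\R^3$.

\begin{proposition}\label{prop:exist}
Suppose that the metric \eqref{eq:metric} is analytic. Let
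$\sigma:(\R,0)\to(\R^3,0)$ be an analytic curve of unit speed whose
curvature satisfies $\kappa(0)>|\kappa_s(0)|$. Then exactly two analytic
germs $g=g_\pm$ have first fundamental form \eqref{eq:metric} and
satisfy $g(u,0)=\sigma(u)$. Their limiting normal curvatures are
$\pm\sqrt{\kappa^2-\kappa_s^2}$, and they are congruent if and only if
$\sigma$ is planar.
\end{proposition}

\begin{proof}
The function $P=E_v/(2v)$ is analytic, and $P(u,0)=-\kappa_s(u)$.

\emph{Uniqueness.} Given such a $g$, put $p=g_u$ and $\psi=g_v/v$. Then
$p_v=v\psi_u$, and
\begin{equation}\label{eq:four}
  |\psi|^2=1,\qquad \inner{p}{\psi}=0,\qquad
  \inner{p_u}{\psi}=-P,\qquad |p|^2=E .
\end{equation}
Here the third equation comes from
$vP=\inner{p}{p_v}=v\inner{p}{\psi_u}=-v\inner{p_u}{\psi}$. Let $\n$ and
$\bb$ be the principal normal and the binormal of $\sigma$. On the
$u$-axis, \eqref{eq:four} leaves just two possibilities:
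\begin{equation}\label{eq:initial}
  g=\sigma,\qquad p=\sigma',\qquad
  \psi=\frac{\kappa_s\n\mp\sqrt{\kappa^2-\kappa_s^2}\;\bb}{\kappa}.
\end{equation}
For these, $\kappa_\nu=\det(p,\psi,p_u)=\pm\sqrt{\kappa^2-\kappa_s^2}\ne0$.
Differentiate the first three equations of \eqref{eq:four} in $v$. As
$|\psi|=1$ implies $\inner{\psi_u}{\psi}=0$ and
$\inner{\psi_{uu}}{\psi}=-|\psi_u|^2$, we obtain
\begin{equation}\label{eq:three}
  \inner{\psi_v}{\psi}=0,\qquad \inner{\psi_v}{p}=0,\qquad
  \inner{\psi_v}{p_u}=v|\psi_u|^2-P_v .
\end{equation}
Therefore
\begin{equation}\label{eq:system}
  g_v=v\psi,\qquad p_v=v\psi_u,\qquad
  \psi_v=\frac{v|\psi_u|^2-P_v}{\det(p,\psi,p_u)}\;p\times\psi .
\end{equation}
By Fact~\ref{fact:ck}, each sign in \eqref{eq:initial} gives exactly one
analytic solution $(g,p,\psi)$ of \eqref{eq:system}. So there are at
most two germs $g$.

\emph{Existence.} Take either solution. It satisfies \eqref{eq:three},
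and $p=g_u$ because $(g_u-p)_v=0$. The four equations \eqref{eq:four}
hold on the $u$-axis. They hold everywhere by the following lines, each
of which uses the equations already established:
\begin{align*}
 (|\psi|^2)_v&=2\inner{\psi_v}{\psi}=0,\\
 \inner{p}{\psi}_v&=v\inner{\psi_u}{\psi}+\inner{p}{\psi_v}=0,\\
 \inner{p_u}{\psi}_v&=v\inner{\psi_{uu}}{\psi}+v|\psi_u|^2-P_v=-P_v,\\
 (|p|^2)_v&=2v\inner{p}{\psi_u}=-2v\inner{p_u}{\psi}=E_v .
\end{align*}
Hence $g$ has first fundamental form \eqref{eq:metric}.

\emph{Congruence.} If $\sigma$ lies in a plane, the reflection in that
plane fixes $\sigma$ and reverses the sign of $\kappa_\nu$, so it takes
$g_+$ to $g_-$. Conversely, an isometry taking $g_+$ to $g_-$ fixes
every point of $\sigma$ and is not the identity, so $\sigma$ is planar.
\end{proof}

For $m=5$ the following is \cite[Theorem 4.7]{HS}. Maps with the same
first fundamental form give the singular curve the same speed, so there
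is no loss in using arclength parameters.

\begin{theorem}[Isometric deformation]\label{thm:deform}
Let $f$ be an analytic $m/2$-cuspidal edge with $\kappa_\nu(0)\ne0$, and
let $\gamma(t)$ be its singular curve, parametrized by arclength. Let
$\sigma:(\R,0)\to(\R^3,0)$ be an analytic curve of unit speed whose
curvature satisfies $\kappa(0)>|\kappa_s(0)|$. Then there are exactly two
analytic germs $g$ such that
\begin{enumerate}
\item $g$ and $f$ have the same first fundamental form, and
\item $g\circ\gamma=\sigma$.
\end{enumerate}
Both are $m/2$-cuspidal edges with non-vanishing limiting normal
curvature. They are congruent if and only if the torsion of $\sigma$
vanishes identically.
\end{theorem}

\begin{proof}
Take geodesic coordinates and apply Proposition~\ref{prop:exist}.
Corollary~\ref{cor:criterion} applied to $f$ gives \eqref{eq:criterion}.
Applied to $g_\pm$, it then shows that they are $m/2$-cuspidal edges.
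\end{proof}

\subsection{Extrinsicity of invariants}
For a $5/2$-cuspidal edge in geodesic coordinates, the \emph{cuspidal
torsion} \cite{MS} and the \emph{bias} \cite{HS} are
\[
  \kappa_t=\det(f_u,f_{vv},f_{uvv})=\inner{\psi_u}{\nu},\qquad
  r_b=\det(f_u,f_{vv},f_{vvvv})=3\inner{\psi_{vv}}{\nu}
\]
along the $u$-axis.

\begin{corollary}[cf.\ {\cite[Section 4]{HS}}]
Every analytic $5/2$-cuspidal edge $f$ with $\kappa_\nu(0)\ne0$ belongs
to an analytic family of isometric $5/2$-cuspidal edges on which none of
$|\kappa_\nu(0)|$, $|r_c(0)|$, $|\kappa_t(0)|$, $|r_b(0)|$ is constant.
\end{corollary}

\begin{proof}
Let $\kappa$ and $\tau$ be the curvature and torsion of $f\circ\gamma$.
Apply Theorem~\ref{thm:deform} to the curves with curvature
$\kappa+s_1$, torsion $\tau+s_2$ and the same Frenet frame at $0$,
keeping the sign of $\kappa_\nu$. This gives an analytic family which
equals $f$ at $s_1=s_2=0$. Varying $s_1$ changes $|\kappa_\nu|$, and
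hence $|r_c|=|r_\Pi/\kappa_\nu|$, since $r_\Pi$ is fixed and non-zero.

Now let $s_1=0$, and write $\psi=\cos\theta\,\n+\sin\theta\,\bb$ in
\eqref{eq:initial}. Then $\theta$ does not depend on $s_2$, and
$\kappa_t=\theta'+\tau+s_2$. Since $P_v(u,0)=3E_3/2=0$, differentiating
the last equation of \eqref{eq:system} in $v$ gives
$\kappa_\nu r_b=3(\kappa_s^2+\kappa_t^2-P_{vv})$ on the $u$-axis. Thus
$\kappa_t(0)$ and $r_b(0)$ are non-constant polynomials in $s_2$.
\end{proof}

\section{Isometric realizations of intrinsic $5/2$-cuspidal edges}
\label{sec:realize}
Let $K$ be the Gaussian curvature of a Kossowski metric
\eqref{eq:metric}. Following \cite[Section 5]{HS}, we call $0$ an
\emph{intrinsic $5/2$-cuspidal edge} if $vK$ tends to $0$ along the
$u$-axis and $K_v(0,0)\ne0$.

Put $\rho=\sqrt E\sim1+\sum_{j\ge2}\rho_j(u)v^j$ and $w=v^2/2$. For
$v\ne0$ the metric is $\rho^2du^2+dw^2$, so
\[
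  -\rho K=\rho_{ww}=\frac1v\Bigl(\frac{\rho_v}{v}\Bigr)_v
  =\frac{3\rho_3}{v}+8\rho_4+15\rho_5v+O(v^2).
\]
Here $2\rho_3=E_3$, and $2\rho_5=E_5$ when $E_3\equiv0$. Hence $vK$
tends to $-3E_3/2$. If $E_3\equiv0$, then $K$ is smooth and
$K_v(u,0)=-15E_5/2$. So $0$ is an intrinsic $5/2$-cuspidal edge exactly
when \eqref{eq:criterion} holds with $m=5$. By
Theorem~\ref{thm:intrinsic}, we also recover the formula $K_v=r_\Pi/24$
of \cite{HS}.

\begin{theorem}[{\cite[Section 5]{HS}}]
Let $ds^2$ be an analytic Kossowski metric of type {\rm I} with an
intrinsic $5/2$-cuspidal edge at $0$, and let $\gamma$ and $\sigma$ be
as in Theorem~{\rm\ref{thm:deform}}. Then exactly two analytic germs $g$
have first fundamental form $ds^2$ and satisfy $g\circ\gamma=\sigma$.
Both are $5/2$-cuspidal edges with non-vanishing limiting normal
curvature, and they are congruent if and only if $\sigma$ is planar.
\end{theorem}

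\begin{proof}
Condition \eqref{eq:criterion} holds with $m=5$, so the assertion
follows from Proposition~\ref{prop:exist} and
Corollary~\ref{cor:criterion}.
\end{proof}

\appendix
\section{Independence of $r_c$ of the vector fields}\label{sec:app}
Let $f$ be a $5/2$-cuspidal edge, so that $f_3\equiv0$ and $f_5=c_5\nu$.
We show that \eqref{eq:rc} gives $r_c=360\,c_5$ for every pair
$\xi,\eta$ satisfying \eqref{eq:eta}. We may work at the origin, and
assume $\xi f=\sigma'$ by homogeneity.

Let $(u(t),v(t))$ be the integral curve of $\eta$ through $0$. Then
$u=O(t^2)$ and $v=\alpha t+\beta t^2+O(t^3)$ with $\alpha>0$, and
$\eta^jf(0)$ is the $j$-th derivative of $C(t)=f(u(t),v(t))$ at $t=0$.
Since $\inner{C}{\sigma'(0)}=u+O(t^4)$, condition \eqref{eq:eta} forces
$u=O(t^4)$. The components of $C$ along $\psi(0,0)$ and $\nu(0,0)$ are
therefore
\[
  Y=\frac{v^2}{2}+O(t^4),\qquad Z=\delta v^4+c_5v^5+O(t^6)
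\]
for a constant $\delta$. Thus $\eta^2f=\alpha^2\psi$ and
$l=6\beta/\alpha$, and at $t=0$,
\[
  3Z^{(5)}-10\,l\,Z^{(4)}
  =360(4\delta\alpha^3\beta+c_5\alpha^5)-1440\,\delta\alpha^3\beta
  =360\,c_5\alpha^5 .
\]
Hence $r_c=\alpha^2\cdot360\,c_5\alpha^5/\alpha^7=360\,c_5$.

\end{document}
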